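\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[A short proof of stable limit laws for reaction-diffusion]{A short proof of the stable limit laws for reaction-diffusion in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ben Arous, Molchanov and Ram\'\i rez on stable fluctuations for reaction-diffusion in a Weibull random environment. It covers every dimension, every Weibull parameter $\rho>1$ and every stable exponent $0<\alpha<2$, with the exact centering and scaling. Instead of cutting space into blocks and expanding in eigenfunctions, we show that the values of the solution at individual sites already add up as if they were independent. The only analytic input is a comparison inequality near one high peak. The shape of the region of summation plays no role, so the theorem extends from boxes to arbitrary finite sets.
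\end{abstract}

\maketitle

\section{Introduction}

We give a short proof that branching random walks in a Weibull random environment have stable spatial fluctuations. In this model, particles perform independent continuous time simple random walks on $\Z^d$, and a particle at $x$ splits in two at rate $v(x)$, the rates being i.i.d. Given the rates, the mean size $m(x,t)$ at time $t$ of the population descending from one particle at $x$ solves
\begin{equation}\label{pam}
\frac{\partial m(x,t)}{\partial t}=\kappa\Delta m(x,t)+v(x)m(x,t),\qquad m(x,0)=1,
\end{equation}
where $\kappa>0$ and $\Delta f(x):=\sum_{|e|_1=1}(f(x+e)-f(x))$. The question is how the average
\[
m_L(t):=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}m(x,t),\qquad \Lambda_L:=[-L,L]^d\cap\Z^d,
\]
fluctuates when $L$ grows with $t$.

As the growth of $L$ is made faster, $m_L(t)$ passes from quenched to annealed behavior. This transition was described for sums of i.i.d.\ random exponentials in \cite{bbm05}, and for random walks among random obstacles in \cite{bmr05}. For equation \eqref{pam}, the regimes of the law of large numbers and of the central limit theorem were found in \cite{bmr07}.

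Below the Gaussian regime the fluctuations are stable. G\"artner and Schnitzler \cite{gs15} stated such a result for a wide class of potentials, with a normalization specified up to a factor $e^{o(t)}$. Ben Arous, Molchanov and Ram\'\i rez \cite{bmr17}, who regard that proof as incomplete, identified the exact normalization for Weibull potentials. Their stable limit law \cite[Theorem 3]{bmr17} is the result we prove again here.

These two works follow a common scheme, which was recently carried out for a white noise potential on the line by Kim, Kim and Yi \cite{kky26}. The box is cut into independent blocks, and the strips along their boundaries are discarded. The solution in each block is expanded in Dirichlet eigenfunctions. Finally, the conditions of the general limit theorem for triangular arrays are verified. In \cite{bmr17} this requires rank-one perturbation theory, a spectral gap, estimates on order statistics and an expansion of the scaling function.

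We replace this scheme by three observations. First, near a high peak the solution is squeezed between two multiples of one positive eigenfunction, up to a negligible constant. This follows by integrating a differential inequality. Second, a tangent line to the convex function $s^\rho/\rho$ bounds the relevant tail at all levels at once, which gives all the uniform integrability we need. Third, the mass created by a peak stays essentially on one site, so two nearby values of the solution are rarely large together. A telescoping estimate then factorizes the characteristic function site by site, for all $\alpha$ simultaneously.

Several ingredients have earlier sources. The scaling function, and the use of the Green function to locate the eigenvalue, come from \cite{bmr17}; see \cite{a16,fm14} for related path expansions. A bound on the solution by principal eigenfunctions, proved by other means, appears in \cite[Theorem 4.1]{gkm07}. The truncation of the Feynman--Kac formula is standard \cite{gm90,bmr07}, and our tail computation is modeled on the i.i.d.\ case \cite{bbm05}. Davis \cite{d83} showed that, for stationary sequences, mixing and the absence of clusters lead to the same stable limits as independence. The telescoping estimate is of a classical type, with the same error terms as in the Chen--Stein method \cite{agg89}. Apart from the classical formula for stable characteristic functions, everything we use is proved below.

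The article is arranged as follows. Section \ref{sec-results} states the theorem. Section \ref{sec-det} contains the deterministic estimates, and Section \ref{sec-stat} the estimates on the peaks of the potential. The theorem is proved in Section \ref{sec-conv}, with the help of the telescoping estimate of Appendix \ref{app}.

\section{Notations and results}\label{sec-results}

Write $|x|_1$ and $\|x\|$ for the $l^1$ and supremum norms on $\Z^d$. For a potential $w:\Z^d\to[0,\infty)$ let
\begin{equation}\label{fk}
m(x,t,w):=E_x\Big[\exp\int_0^tw(X_r)\,dr\Big],
\end{equation}
where $X$ is the random walk with generator $\kappa\Delta$. This function is increasing in $w$. The solution of \eqref{pam} under study is $m(x,t):=m(x,t,v)$; see \cite{gm90,bmr07}. Under the probability $\mu$, the variables $v(x)$ are i.i.d.\ with
\[
\mu(v(0)>s)=e^{-F(s)},\qquad F(s):=\frac{s_+^\rho}{\rho},\qquad s\in\mathbb R,
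\]
where $\rho>1$. Let $\rho':=\rho/(\rho-1)$. We write $\langle f\rangle$ for the expectation under $\mu$, and $\langle f;E\rangle:=\langle f\one_E\rangle$.

We next recall the normalization of \cite{bmr17}. Let $w_0$ be the potential $w$ with its value at the origin replaced by $0$. For $s\ge0$ and $j\ge1$ put
\[
\Sigma_j(s,w):=\sum_{0=z_0,z_1,\dots,z_{2j}=0}\ \prod_{i=1}^{2j}\frac{\kappa}{2d\kappa+(s-w_0(z_i))_+},
\]
the sum running over closed nearest neighbor paths with $2j$ steps. For an integer $M\ge0$ define
\[
B_M(s,w):=\frac{s+2d\kappa}{1+\sum_{j=1}^M\Sigma_j(s,w)},\qquad
\zeta_M(s):=\big\langle e^{-F(B_M(s,v))}\big\rangle .
\]
Note that $B_M(s,w)$ depends only on the values of $w$ in $\Lambda_M\setminus\{0\}$. For $\gamma>0$ let
\[
\alpha:=\Big(\frac{\gamma\rho}{\rho'}\Big)^{1/\rho'},\qquad
\gamma_1:=\frac{\rho'}{\rho},\qquad \gamma_2:=2^{\rho'}\frac{\rho'}{\rho},
\]
so that $\gamma_1$ and $\gamma_2$ correspond to $\alpha=1$ and $\alpha=2$. For $0<\alpha<2$, the totally asymmetric stable law $S_\alpha$ has characteristic function $e^{\Psi_\alpha}$, where
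\[
\Psi_\alpha(u):=
\begin{cases}
-\Gamma(1-\alpha)|u|^\alpha e^{-i\pi\alpha\,{\rm sgn}(u)/2}&\text{if }\alpha\ne1,\\
iu(1-\bar\gamma)-\frac\pi2|u|-iu\log|u|&\text{if }\alpha=1,
\end{cases}
\]
and $\bar\gamma$ is Euler's constant. We use the classical representation (see \cite[Lemma 14.11]{sato})
\begin{equation}\label{levy}
\Psi_\alpha(u)=\int_0^\infty\big(e^{iuy}-1-iu\chi(y)\big)\frac{\alpha\,dy}{y^{\alpha+1}},
\end{equation}
in which $\chi(y)$ is $0$ if $\alpha<1$, is $y\one_{\{y\le1\}}$ if $\alpha=1$, and is $y$ if $\alpha>1$.

\begin{theorem}\label{main}
Let $0<\gamma<\gamma_2$, and let $M\ge0$ be an integer with $2M+2>\rho$. Let $U=U(t)$ be finite subsets of $\Z^d$ of cardinality $N=N(t)$, and let $h=h(t)\ge0$. Assume that, as $t\to\infty$,
\begin{equation}\label{hyp}
\log N\sim\gamma\frac{t^{\rho'}}{\rho'}\qquad\text{and}\qquad N\zeta_M(h)\to c\in(0,\infty).
\end{equation}
Define
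\[
A(t):=
\begin{cases}
0&\text{if }0<\gamma<\gamma_1,\\
\big\langle m(0,t);\ \sum_{x\in\Lambda_t}m(x,t)\le e^{th}\big\rangle&\text{if }\gamma=\gamma_1,\\
\langle m(0,t)\rangle&\text{if }\gamma_1<\gamma<\gamma_2.
\end{cases}
\]
Then $e^{-th}\sum_{x\in U}(m(x,t)-A(t))$ converges in distribution to the law with characteristic function $e^{c\Psi_\alpha}$. In particular, if $U=\Lambda_L$ and $\zeta_M(h)=1/|\Lambda_L|$, then
\[
\lim_{t\to\infty}\frac{m_L(t)-A(t)}{e^{th(t)}|\Lambda_L|^{-1}}=S_\alpha\qquad\text{in distribution.}
\]
\end{theorem}

The last assertion is Theorem 3 of \cite{bmr17}. The value of $M$ chosen there is $\lfloor\rho\rfloor$, which satisfies our condition. Three details of the printed statement call for a comment.

\begin{itemize}
\item[(a)] In \cite{bmr17} the growth of $L$ is expressed through a scale $\tau$. The proof uses it in the form $L^d=e^{\gamma\tau^{\rho'}/\rho'}$ and identifies it asymptotically with $t$. This is the first condition in \eqref{hyp}. Some such link between $L$ and $t$ is necessary, since $h$ does not depend on $\gamma$, while the limit does.
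\item[(b)] The equation for $h$ is written there as $\zeta_M(h)=L^{-d}$, with $L^d$ standing for the volume. Since $|\Lambda_L|\sim(2L)^d$, the literal equation gives $c=2^d$ rather than $c=1$. Theorem \ref{main} covers both readings.
\item[(c)] The printed value of $\gamma_2$ has $2^{1/\rho'}$ in place of $2^{\rho'}$. Our range of $\gamma$ contains that one, and gives all $\alpha\in(0,2)$.
\end{itemize}

The other results of \cite{bmr17}, which are asymptotic expansions of $\langle m(0,t)\rangle$ and of $h$, are neither used nor reconsidered here.

From now on the hypotheses of Theorem \ref{main} are in force, and estimates are meant for $t$ large enough. The letter $C$ denotes constants, which may change from line to line and do not depend on $t$, on the site or on the potential. Each $o(1)$ is bounded by a function of $t$ alone which tends to $0$.

\section{The scaling function and the solution near a high peak}\label{sec-det}

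In this section we first find the order of magnitude of $h$. We then describe the solution in a deterministic potential with a single high peak.

\subsection{Existence and size of the scaling function}

\begin{lemma}\label{lem-h}
For all $s\ge0$ and all potentials $w$,
\begin{equation}\label{Bbound}
|B_M(s,w)-s|\le(2d+M)\kappa .
\end{equation}
The equation $\zeta_M(h)=c/N$ has a unique solution for large $t$. Every $h$ as in \eqref{hyp} satisfies
\begin{equation}\label{hsize}
h^{\rho-1}\sim\alpha t .
\end{equation}
\end{lemma}

\begin{proof}
The sum $\Sigma_j$ has at most $(2d)^{2j-1}$ terms. In each of them the last factor is $\kappa/(s+2d\kappa)$, and the others are at most $1/(2d)$. Hence $\Sigma_j\le\kappa/(s+2d\kappa)$, and $s+2d\kappa-M\kappa\le B_M\le s+2d\kappa$. This gives \eqref{Bbound}. Since $B_M$ is continuous and strictly increasing in $s$, the function $\zeta_M$ is continuous and strictly decreasing to $0$, which gives the second claim. By \eqref{Bbound}, $F(h-C)\le-\log\zeta_M(h)\le F(h+C)$. So \eqref{hyp} yields $h^\rho/\rho\sim\gamma t^{\rho'}/\rho'$, which is \eqref{hsize}.
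\end{proof}

\subsection{The solution near a high peak}
Put
\[
\epsilon:=\frac{12d\kappa}{h},\qquad \theta(x):=2\epsilon^{|x|_1}+e^{-th/6}.
\]
By \eqref{hsize}, $\epsilon\to0$, and we may assume that $\epsilon\le1/2$.

\begin{proposition}\label{prop-peak}
Let $w$ be a potential with $w(0)>3h/4$ and $w(x)\le h/2$ for $x\ne0$. Then the following hold.
\begin{itemize}
\item[(i)] $\log m(0,t,w)-th=(1+o(1))\,t\,\big(w(0)-B_M(h,w)\big)+o(1)$.
\item[(ii)] $m(x,t,w)\le\theta(x)\,m(0,t,w)$ for all $x\in\Z^d$.
\end{itemize}
\end{proposition}

\begin{proof}
The operator $H:=\kappa\Delta+w$ is bounded on $l^\infty(\Z^d)$, and is bounded and symmetric on $l^2(\Z^d)$. By the Feynman--Kac formula, $e^{tH}$ preserves inequalities and $m(\cdot,t,w)=e^{tH}\one$.

\medskip
\noindent{\it Step 1. The Green function.}
For $s\ge2h/3$ define
\[
g_s(x):=\frac1\kappa\sum_{n\ge0}\ \sum_{x=z_0,z_1,\dots,z_n=0}\ \prod_{i=0}^n\frac{\kappa}{s+2d\kappa-w_0(z_i)},
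\]
with the inner sum over nearest neighbor paths. All denominators are at least $h/6$, so the $n$-th term is at most $(6/h)\epsilon^n$. Thus $g_s$ is positive, bounded and continuous in $s$. Splitting off the first step of the path gives $(s-\kappa\Delta-w_0)g_s=\delta_0$. With $\psi_s:=g_s/g_s(0)$ and $B(s):=1/g_s(0)$, this reads
\begin{equation}\label{psi}
(H-s)\psi_s=\big(w(0)-B(s)\big)\delta_0 .
\end{equation}
At $x\ne0$, \eqref{psi} implies $\psi_s(x)\le\epsilon\max_{|e|_1=1}\psi_s(x+e)$. Since $\psi_s$ is bounded, its supremum must be $\psi_s(0)=1$, and iterating gives
\begin{equation}\label{decay}
0<\psi_s(x)\le\epsilon^{|x|_1}.
\end{equation}
At $x=0$, \eqref{psi} says that $B(s)=s+\kappa\sum_{|e|_1=1}(1-\psi_s(e))$. Hence
\begin{equation}\label{Bs}
s\le B(s)\le s+2d\kappa .
\end{equation}
Finally, closed paths have an even number of steps, so that
\[
B(h)=\frac{h+2d\kappa}{1+\sum_{j\ge1}\Sigma_j(h,w)},\qquad 0\le\Sigma_j(h,w)\le\epsilon^{2j}.
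\]
By \eqref{hsize} and the assumption $2M+1>\rho-1$, it follows that
\begin{equation}\label{BBM}
|B(h)-B_M(h,w)|\le Ch^{-2M-1}=o(1/t).
\end{equation}

\medskip
\noindent{\it Step 2. The eigenvalue.}
By \eqref{Bs} and the continuity of $B$, there is a number $\lambda$ in $[w(0)-2d\kappa,w(0)]$ with $B(\lambda)=w(0)$. Note that $\lambda\ge2h/3$. By \eqref{psi}, $H\psi_\lambda=\lambda\psi_\lambda$. Taking the scalar product of $\psi_\lambda$ with \eqref{psi} at $s=h$, we get
\[
(\lambda-h)(\psi_\lambda,\psi_h)=w(0)-B(h).
\]
By \eqref{decay}, $(\psi_\lambda,\psi_h)=1+o(1)$. Together with \eqref{BBM}, this gives
\begin{equation}\label{lambda}
t(\lambda-h)=(1+o(1))\,t\,\big(w(0)-B_M(h,w)\big)+o(1).
\end{equation}

\medskip
\noindent{\it Step 3. Comparison.}
Let $a:=h/2$. Since $\psi_\lambda\le\one$, we have $e^{tH}\one\ge e^{t\lambda}\psi_\lambda$. In the other direction,
\[
(H-a)\one=w-a\le(w(0)-a)\psi_\lambda,
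\]
with equality at the origin, and because $w-a\le0$ elsewhere. Therefore
\[
\frac d{dr}\,e^{r(H-a)}\one=e^{r(H-a)}(w-a)\le(w(0)-a)\,e^{r(\lambda-a)}\psi_\lambda .
\]
We integrate over $r\in[0,t]$. Since $\lambda-a\ge h/6$ and $w(0)-\lambda\le2d\kappa$, we have $(w(0)-a)/(\lambda-a)\le1+\epsilon$ and $e^{ta}\le e^{-th/6}e^{t\lambda}$. We obtain
\begin{equation}\label{sandwich}
\psi_\lambda(x)\le e^{-t\lambda}m(x,t,w)\le(1+\epsilon)\psi_\lambda(x)+e^{-th/6}.
\end{equation}
Part (i) follows from \eqref{sandwich} at $x=0$ and \eqref{lambda}. Part (ii) follows from the upper bound at $x$, the lower bound at $0$, and \eqref{decay}.
\end{proof}

\section{High peak statistics}\label{sec-stat}

We now study the random variable singled out by Proposition \ref{prop-peak}, together with a cruder version of it. For $z\in\Z^d$ let
\[
\Xi_z:=\exp\big\{t\big(v(z)-B_M(h,v(z+\cdot))\big)\big\},\qquad V_z:=\exp\{t(v(z)-h)\}.
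\]
By \eqref{Bbound}, $e^{-Ct}\le\Xi_z/V_z\le e^{Ct}$. Let $R:=\lceil t^{\rho'+1}\rceil$. The event that $z$ is an isolated high peak is
\[
G_z:=\big\{v(z)>3h/4,\ \text{and }v(x)\le h/2\text{ whenever }0<\|x-z\|\le6R\big\}.
\]
Throughout, $\eta$ denotes an arbitrary fixed number with $0<\eta<\min(\alpha,2-\alpha)$. We measure the size of a variable with the increasing function
\[
\omega_\eta(y):=y^{\alpha+\eta}\wedge y^{\alpha-\eta}=y^\alpha e^{-\eta|\log y|},\qquad y>0.
\]
For all $a,y>0$, and for $r$ in a neighborhood of $1$ depending only on $\alpha$ and $\eta$,
\begin{equation}\label{omega}
\omega_\eta(ay)\le(a^{\alpha-\eta}\vee a^{\alpha+\eta})\,\omega_\eta(y),\qquad \omega_\eta(y^r)\le\omega_{\eta/2}(y).
\end{equation}

\begin{lemma}\label{lem-stat}
The following hold.
\begin{itemize}
\item[(i)] $N\mu(\Xi_0>y)\to cy^{-\alpha}$ for every $y>0$.
\item[(ii)] $N\langle\omega_\eta(\Xi_0)\rangle\le C$.
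\item[(iii)] $N\langle\omega_\eta(V_0)+\omega_\eta(\Xi_0);G_0^c\rangle\le e^{-t}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Part (i).} The variable $b:=B_M(h,v)$ is independent of $v(0)$, so
\[
\mu(\Xi_0>y)=\big\langle e^{-F(b+t^{-1}\log y)}\big\rangle,\qquad \big\langle e^{-F(b)}\big\rangle=\zeta_M(h).
\]
We have $|b-h|\le C$, and by \eqref{hsize}, $F'(s)/t\to\alpha$ uniformly for $s$ within a bounded distance of $h$. So for fixed $y$, $F(b+t^{-1}\log y)=F(b)+\alpha\log y+o(1)$. Now use \eqref{hyp}.

\smallskip
\noindent{\it Part (ii).} By convexity, $F(b+t^{-1}\log y)\ge F(b)+t^{-1}F'(b)\log y$ for all $y>0$. Hence, for large $t$ and all $y>0$ simultaneously,
\[
N\mu(\Xi_0>y)\le2c\,\big(y^{-\alpha-\eta/2}\vee y^{-\alpha+\eta/2}\big).
\]
The right-hand side is integrable with respect to $\omega_\eta'(y)\,dy$, which proves (ii).

\smallskip
\noindent{\it Part (iii).} By (ii) and \eqref{omega}, $N\langle\omega_\eta(V_0)\rangle\le N\langle\omega_{\eta/2}(V_0)\rangle\le e^{Ct}$. The event $G_0$ can fail in two ways. If $v(0)\le3h/4$, then $V_0\le e^{-th/4}$, and so $\omega_\eta(V_0)\le e^{-\eta th/8}\omega_{\eta/2}(V_0)$. The other possibility is that $v>h/2$ somewhere in $\Lambda_{6R}\setminus\{0\}$, and this event is independent of $V_0$. Since also $\omega_\eta(\Xi_0)\le e^{Ct}\omega_\eta(V_0)$, the left-hand side of (iii) is at most
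\[
e^{Ct}\big(e^{-\eta th/8}+|\Lambda_{6R}|\,e^{-F(h/2)}\big).
\]
This is smaller than $e^{-t}$ for large $t$, because $h\to\infty$, $F(h/2)/t\to\infty$, and $R$ is polynomial in $t$.
\end{proof}

\section{Convergence to stable laws}\label{sec-conv}

This section contains the proof of Theorem \ref{main}. In subsection \ref{ss-trunc} we pass to a field with a finite range of dependence. In subsection \ref{ss-two} we show that it has the tails of $\Xi_0$ and no clusters. The characteristic function of its sum is computed in subsection \ref{ss-cf}, and the centering is identified in subsection \ref{ss-center}.

\subsection{Truncation of the potential}\label{ss-trunc}
Define the stationary fields
\[
Y_x:=e^{-th}m(x,t,v\one_{x+\Lambda_R}),\qquad D_x:=e^{-th}m(x,t)-Y_x\ge0 .
\]
The variable $Y_x$ is independent of the family $\{Y_y:\|y-x\|>2R\}$.

In \eqref{fk}, only walks with more than $R$ jumps contribute to $D_0$. The number of jumps is Poisson with mean $2d\kappa t$, so such walks have probability at most $e^{Ct-R}$. For each fixed walk, Jensen's inequality gives $\langle\exp\int_0^tv(X_r)dr\rangle\le\langle e^{tv(0)}\rangle$. This is at most $2e^{Ct^{\rho'}}$, because $tv(0)\le F(v(0))/2+Ct^{\rho'}$ by Young's inequality, and $F(v(0))$ is a standard exponential variable. Since $N\le e^{Ct^{\rho'}}$, we conclude that
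\begin{equation}\label{trunc}
N\langle D_0\rangle\le e^{Ct^{\rho'}-R}\le e^{-t}.
\end{equation}

\subsection{One-site and two-site estimates}\label{ss-two}

\begin{proposition}\label{prop-Y}
The following hold.
\begin{itemize}
\item[(i)] $N\mu(Y_0>y)\to cy^{-\alpha}$ for every $y>0$, and $N\langle\omega_\eta(Y_0)\rangle\le C$.
\item[(ii)] $N\sum_{0<\|x\|\le2R}\langle(Y_0\wedge1)(Y_x\wedge1)\rangle\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1. A pointwise bound.}
Let $q:=\alpha-\eta$. Since $\epsilon\to0$ and $R$ is polynomial in $t$,
\[
\sigma:=\sum_{0<\|x\|\le6R}\theta(x)^{q/2}\to0,
\]
while $\theta\le3$ everywhere. Let $z^*$ be the almost surely unique site where $v$ attains its maximum over $\Lambda_{3R}$. For $x\in\Lambda_{2R}$ we have
\[
x+\Lambda_R\subset\Lambda_{3R}\subset z^*+\Lambda_{6R}.
\]
The first inclusion gives $Y_x\le V_{z^*}$. Suppose now that $z^*=z$ and that $G_z$ occurs. The second inclusion and Proposition \ref{prop-peak}, translated by $z$, then give
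\[
Y_x\le e^{-th}m(x,t,v\one_{z+\Lambda_{6R}})\le2\,\theta(x-z)\,\Xi_z^{1+o(1)}.
\]
By \eqref{omega}, for all $x\in\Lambda_{2R}$ and $z\in\Lambda_{3R}$,
\begin{equation}\label{point}
\omega_\eta(Y_x)\le
\begin{cases}
C\,\theta(x-z)^q\,\omega_{\eta/2}(\Xi_z)&\text{on }\{z^*=z\}\cap G_z,\\
\omega_\eta(V_z)&\text{on }\{z^*=z\}\cap G_z^c.
\end{cases}
\end{equation}

\medskip
\noindent{\it Step 2. Proof of (i).}
On $G_0^c$, the first case of \eqref{point} can occur only with $z\ne0$. Take $x=0$ and sum over $z$. Stationarity and parts (ii) and (iii) of Lemma \ref{lem-stat} give
\begin{equation}\label{offpeak}
N\langle\omega_\eta(Y_0);G_0^c\rangle\le C\sigma+|\Lambda_{3R}|e^{-t}\to0 .
\end{equation}
On $G_0$, Proposition \ref{prop-peak} applies to $w=v\one_{\Lambda_R}$, and shows that
\begin{equation}\label{onpeak}
\log Y_0=(1+o(1))\log\Xi_0+o(1).
\end{equation}
In particular $\omega_\eta(Y_0)\le C\omega_{\eta/2}(\Xi_0)$ on $G_0$. With \eqref{offpeak} and Lemma \ref{lem-stat}(ii), this proves the moment bound.

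Next fix $0<y_1<y<y_2$. By \eqref{onpeak}, for large $t$,
\[
G_0\cap\{\Xi_0>y_2\}\subset G_0\cap\{Y_0>y\}\subset\{\Xi_0>y_1\}.
\]
By Markov's inequality, \eqref{offpeak} and Lemma \ref{lem-stat}(iii), the events $G_0^c\cap\{Y_0>y\}$ and $G_0^c\cap\{\Xi_0>y_2\}$ have probability $o(1/N)$. By Lemma \ref{lem-stat}(i), every limit point of $N\mu(Y_0>y)$ therefore lies in $[cy_2^{-\alpha},cy_1^{-\alpha}]$. Let $y_1,y_2\to y$.

\medskip
\noindent{\it Step 3. Proof of (ii).}
We have $y\wedge1\le\omega_\eta(y)^{1/2}$, because $\alpha+\eta<2$. Apply \eqref{point} at the sites $0$ and $x$, sum over $z$, and use Lemma \ref{lem-stat} as before. The expression in (ii) is then at most
\[
C\sum_{z\in\Lambda_{3R}}\ \sum_{0<\|x\|\le2R}\theta(-z)^{q/2}\,\theta(x-z)^{q/2}+|\Lambda_{3R}|^2e^{-t}.
\]
The pairs $(-z,x-z)$ are distinct elements of $\Lambda_{6R}\times\Lambda_{6R}$, and none of them is $(0,0)$. So the double sum is at most $2\theta(0)^{q/2}\sigma+\sigma^2$, which tends to $0$.
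\end{proof}

\subsection{The characteristic function}\label{ss-cf}
Fix $u\in\mathbb R$ and let $\xi_x:=e^{iuY_x}$, so that $|\xi_x-1|\le C(Y_x\wedge1)$. Enumerate $U$ in any order, and apply Lemma \ref{lem-fact} of Appendix \ref{app}, taking for $I_k$ the earlier sites within distance $2R$ of the $k$-th one. By stationarity,
\begin{multline}\label{factor}
\Big|\Big\langle\prod_{x\in U}\xi_x\Big\rangle-e^{N\langle\xi_0-1\rangle}\Big|\\
\le CN\sum_{0<\|x\|\le2R}\langle(Y_0\wedge1)(Y_x\wedge1)\rangle+CN|\Lambda_{2R}|\,\langle Y_0\wedge1\rangle^2 .
\end{multline}
The first term on the right tends to $0$ by Proposition \ref{prop-Y}(ii). For the second, let $p:=1\vee(\alpha+\eta)<2$. Then $(y\wedge1)^p\le\omega_\eta(y)$, so Jensen's inequality and Proposition \ref{prop-Y}(i) give $\langle Y_0\wedge1\rangle\le CN^{-1/p}$. The second term is thus at most $C|\Lambda_{2R}|N^{1-2/p}$, which tends to $0$ by \eqref{hyp}. Multiplying by $e^{-iuN\langle\chi(Y_0)\rangle}$, which has modulus one, we get
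\begin{equation}\label{cf}
\Big\langle\exp\Big\{iu\sum_{x\in U}\big(Y_x-\langle\chi(Y_0)\rangle\big)\Big\}\Big\rangle=e^{N\langle f(Y_0)\rangle}+o(1),
\end{equation}
where $f(y):=e^{iuy}-1-iu\chi(y)$.

According as $\alpha<1$, $\alpha=1$ or $\alpha>1$, the function $|f(y)|$ is bounded by a multiple of $y\wedge1$, of $y^2\wedge1$ or of $y^2\wedge y$. In each case $|f|\le C\omega_\eta$ if $\eta$ is chosen small enough. Let $K>1$. Outside $[1/K,K]$ we have $|f|\le CK^{-\eta/2}\omega_{\eta/2}$. By Proposition \ref{prop-Y}(i), this region contributes at most $CK^{-\eta/2}$ to $N\langle f(Y_0)\rangle$. On $[1/K,K]$, by the same proposition, the measures $N\mu(Y_0\in dy)$ converge weakly to $c\alpha y^{-\alpha-1}dy$, and $f$ is bounded with at most one discontinuity. Letting $t\to\infty$ and then $K\to\infty$, we obtain from \eqref{levy} that
\begin{equation}\label{exponent}
N\langle f(Y_0)\rangle\to c\,\Psi_\alpha(u).
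\end{equation}

\subsection{The centering}\label{ss-center}
We claim that
\begin{equation}\label{center}
N\big(e^{-th}A(t)-\langle\chi(Y_0)\rangle\big)\to0 .
\end{equation}
For $\alpha<1$ both terms vanish. For $\alpha>1$ the left-hand side equals $N\langle D_0\rangle$, and \eqref{trunc} applies.

For $\alpha=1$, let $W:=\sum_{x\in\Lambda_t}(Y_x+D_x)$. Then $W\ge Y_0$ and $e^{-th}A(t)=\langle Y_0+D_0;W\le1\rangle$, so that
\[
\big|e^{-th}A(t)-\langle\chi(Y_0)\rangle\big|\le\langle D_0\rangle+\langle Y_0;Y_0\le1<W\rangle .
\]
Fix $0<\delta<1$. If $Y_0\le1-\delta$ and $W>1$, then
\[
\delta\le(W-Y_0)\wedge1\le\sum_{x\in\Lambda_t\setminus\{0\}}(Y_x\wedge1)+\sum_{x\in\Lambda_t}D_x .
\]
Since $\Lambda_t\subset\Lambda_{2R}$, it follows that
\begin{multline*}
N\langle Y_0;Y_0\le1<W\rangle\le N\mu(1-\delta<Y_0\le1)\\
+\frac N\delta\sum_{0<\|x\|\le2R}\langle(Y_0\wedge1)(Y_x\wedge1)\rangle+\frac{|\Lambda_t|}{\delta}N\langle D_0\rangle .
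\end{multline*}
By Proposition \ref{prop-Y} and \eqref{trunc}, the right-hand side tends to $c\delta/(1-\delta)$. Letting $\delta\to0$ proves \eqref{center}.

\subsection{Conclusion}
Write
\begin{multline*}
e^{-th}\sum_{x\in U}\big(m(x,t)-A(t)\big)=\sum_{x\in U}\big(Y_x-\langle\chi(Y_0)\rangle\big)\\
+\sum_{x\in U}D_x-N\big(e^{-th}A(t)-\langle\chi(Y_0)\rangle\big).
\end{multline*}
By \eqref{cf} and \eqref{exponent}, the characteristic function of the first sum on the right converges to $e^{c\Psi_\alpha}$. The second sum tends to $0$ in $L^1(\mu)$ by \eqref{trunc}, and the last term tends to $0$ by \eqref{center}. Theorem \ref{main} now follows from L\'evy's continuity theorem. \qed

\appendix
\section{Abstract factorization estimate}\label{app}

We prove here the inequality used in \eqref{factor}. It holds on any probability space, whose expectation we still denote by $\langle\cdot\rangle$.

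\begin{lemma}\label{lem-fact}
Let $\xi_1,\dots,\xi_N$ be complex random variables of modulus one, and put $\beta_k:=|\xi_k-1|$. For each $k$, let $I_k\subset\{1,\dots,k-1\}$ be such that $\xi_k$ is independent of the family $\{\xi_j:j<k,\ j\notin I_k\}$. Then
\[
\Big|\Big\langle\prod_{k=1}^N\xi_k\Big\rangle-\exp\sum_{k=1}^N\langle\xi_k-1\rangle\Big|
\le\sum_{k=1}^N\Big(\langle\beta_k\rangle^2+\sum_{j\in I_k}\big(\langle\beta_j\beta_k\rangle+\langle\beta_j\rangle\langle\beta_k\rangle\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $P_0:=1$ and $P_k:=\xi_1\cdots\xi_k$. Let $P'_{k-1}$ be the product $P_{k-1}$ with the factors indexed by $I_k$ removed. By independence,
\[
\langle P_k\rangle-\langle P_{k-1}\rangle\langle\xi_k\rangle=\big\langle(P_{k-1}-P'_{k-1})(\xi_k-\langle\xi_k\rangle)\big\rangle .
\]
Here $|P_{k-1}-P'_{k-1}|\le\sum_{j\in I_k}\beta_j$ and $|\xi_k-\langle\xi_k\rangle|\le\beta_k+\langle\beta_k\rangle$. The number $b_k:=\langle\xi_k-1\rangle$ has nonpositive real part, so $|e^{b_k}|\le1$ and $|\langle\xi_k\rangle-e^{b_k}|\le|b_k|^2\le\langle\beta_k\rangle^2$. Hence $|\langle P_k\rangle-\langle P_{k-1}\rangle e^{b_k}|$ is at most the $k$-th term of the claimed bound. Since $|e^{b_k}|\le1$, the lemma follows by induction on $N$.
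\end{proof}

\end{document}
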